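\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\pchr}{\operatorname{path-\chi}}
\newcommand{\tchr}{\operatorname{tree-\chi}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[Separating tree-$\chi$ from path-$\chi$ without Ramsey theory]
{Separating Tree-chromatic Number from Path-chromatic Number
without Ramsey Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Binary tree, shift graph, tree-decomposition}

\begin{abstract}
Barrera-Cruz et al.\ used Milliken's tree theorem to show that
certain graphs $H_n$ of tree-chromatic number at most~$2$ have unbounded
path-chromatic number. We give a short elementary proof for the same
graphs, and show that the path-chromatic number of $H_n$ is
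$\log_2 n+O(1)$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{tree-decomposition} of a graph $G$ assigns a \emph{bag}
$B_t\subseteq V(G)$ to each node $t$ of a tree $T$ in such a way that:
\begin{enumerate}
\item[(T1)] every vertex lies in some bag, and any two adjacent vertices
lie in a common bag;
\item[(T2)] the nodes whose bags contain a given vertex induce a subtree
of $T$.
\end{enumerate}
If $T$ is a path, we speak of a \emph{path-decomposition}.
Seymour~\cite{Seym} defined the \emph{tree-chromatic number} $\tchr(G)$ as
the least $r$ for which $G$ has a tree-decomposition whose bags all induce
$r$-colorable subgraphs. Allowing only path-decompositions gives the
\emph{path-chromatic number} $\pchr(G)$. Thus
\[
\omega(G)\le\tchr(G)\le\pchr(G)\le\chi(G).
\]

None of these parameters is bounded by a function of the one before it.
Seymour~\cite{Seym} showed this for the first pair using Erd\H{o}s's
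graphs of large girth and large chromatic number~\cite{Erdo}, and for the
last pair using shift graphs. For the middle pair, Huynh and
Kim~\cite{HuyKim} found graphs on which the two parameters differ, and
Barrera-Cruz, Felsner, M\'esz\'aros, Micek, Smith, Taylor and
Trotter~\cite{BFMMSTT} obtained the full separation. The
survey~\cite{HRWY} gives further background.

The graphs in question come from the complete rooted binary tree $T_n$ with
$2^n$ leaves. Seymour's candidate was a graph $G_n$ whose vertices are the
V-shaped paths in $T_n$. It is shown in~\cite{BFMMSTT} that
$\pchr(G_n)\le2$, but that adding the Y-shaped subtrees as further vertices
produces a graph $H_n$ with $\tchr(H_n)\le 2$ and $\pchr(H_n)\to\infty$.
The proof of this last statement, the only one we know of, applies
Milliken's Ramsey theorem for trees~\cite{Mill} to seven configurations of
two $V$'s. It then determines, for each configuration, how the two $V$'s
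must be placed in the decomposition, and finally locates a large shift
graph in one bag.

We will find the shift graph directly. We climb $T_n$, and at each step we
choose, among three branches, one that avoids both a vertex which leaves
the decomposition first and a vertex which enters it last. These two
vertices then pull the required $Y$'s into a single bag. No Ramsey theorem
or analysis of configurations is needed, and the $V$'s play no part. The
resulting bound is sharp up to an additive constant: with $\lg=\log_2$,
\[
\bigl\lceil\lg\lfloor n/6\rfloor\bigr\rceil\le\pchr(H_n)\le
\lceil\lg(n+1)\rceil\qquad\text{for all }n\ge12.
\]

\section{Shift Graphs and Binary Trees}

For $q\ge2$, the \emph{shift graph} $S_q$ has a vertex $[i,j]$ for all
integers $1\le i<j\le q$, and an edge between $[i,j]$ and $[j,k]$ whenever
$i<j<k$. We need one classical fact~\cite{ErdHaj}, and we recall its
standard proof.

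\begin{lemma}\label{lem:shift}
For all $q\ge2$, $\chi(S_q)=\lceil\lg q\rceil$.
\end{lemma}

\begin{proof}
Given a proper $r$-coloring, let $C_i$ be the set of colors used on the
vertices $[i,k]$ with $k>i$. If $i<j$, the color of $[i,j]$ is in
$C_i\setminus C_j$. So $C_1,\dots,C_q$ are distinct, and $q\le2^r$.
Conversely, color $[i,j]$ with the most significant position in which the
binary expansions of $i-1$ and $j-1$ differ. There $i-1$ has a $0$ and
$j-1$ has a $1$, so $[i,j]$ and $[j,k]$ get different colors.
\end{proof}

The nodes of $T_n$ are the binary strings of length at most $n$. We write
$|x|$ for the length of $x$, and we say that $y$ is \emph{above} $x$,
written $x\le y$, when $x$ is a prefix of $y$ (possibly $x=y$). The nodes
above $x0$ and above $x1$ form the \emph{left tree} and the \emph{right
tree} of $x$, respectively.

Let $y$ and $z$ be incomparable nodes, and let $y\wedge z$ be their longest
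common prefix. The path from $y$ to $z$ is called a $V$, and its \emph{low
point} is $y\wedge z$. For each $x<y\wedge z$, the subtree with the three
leaves $x$, $y$, $z$ is called a $Y$. We denote it by $Y(x;y,z)$, and its
\emph{low point} is $x$. In both cases $y$ and $z$ are the \emph{upper
leaves}. Every node $x$ with $|x|\le n-2$ is the low point of some $Y$,
for instance of $Y(x;x00,x01)$.

The graph $H_n$ of~\cite{BFMMSTT} has the $V$'s and $Y$'s of $T_n$ as its
vertices. Two $V$'s, or two $Y$'s, are adjacent when an upper leaf of one
is the low point of the other. A $Y$ and a $V$ are adjacent when an upper
leaf of the $Y$ is the low point of the $V$. The $V$'s induce Seymour's
graph $G_n$.

As observed in~\cite{BFMMSTT}, $\tchr(H_n)\le2$. To see this, let the bag
at a node $x$ of $T_n$ consist of the $V$'s and $Y$'s that contain $x$.
Two adjacent vertices share exactly one node, which is the low point of
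just one of them. So we have a tree-decomposition, and the bag at $x$ is
properly $2$-colored by recording whether or not the low point is $x$.

\section{Separating Tree-chromatic Number and Path-chromatic Number}

The first theorem below is the separation result
of~\cite[Theorem~3.2]{BFMMSTT} with an explicit bound. The second shows
that this bound has the right order. It also includes
\cite[Theorem~3.1]{BFMMSTT}, the statement about $G_n$.

\begin{theorem}\label{thm:lower}
If $q\ge2$ and $n\ge6q$, then every path-decomposition of $H_n$ has a bag
containing a copy of $S_q$. Consequently, for every positive integer $r$,
we have $\pchr(H_n)>r$ whenever $n\ge6(2^r+1)$.
\end{theorem}

\begin{theorem}\label{thm:upper}
For all $n\ge1$, $\pchr(H_n)\le\lceil\lg(n+1)\rceil$ and $\pchr(G_n)\le2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $B_1,\dots,B_s$ be a path-decomposition of $H_n$. The indices of the
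bags containing a vertex $v$ form an interval $[a(v),b(v)]$. If $v$ and
$v'$ are adjacent, their intervals meet, so $a(v)\le b(v')$.

Set $m=2q-1$. We construct a chain $x_0<x_1<\dots<x_m$ in $T_n$ with
$|x_j|=3j$, starting from the empty string $x_0$. Given $x_{j-1}$, call
the three nodes
\[
x_{j-1}000,\qquad x_{j-1}001,\qquad x_{j-1}010
\]
\emph{candidates}, and let $F_j$ be the set of all $Y$'s whose low point is
above a candidate. This set is non-empty because $3j\le n-2$. Choose
$P_j,Q_j\in F_j$ with
\[
\beta_j:=b(P_j)=\min_{v\in F_j}b(v)\qquad\text{and}\qquad
\alpha_j:=a(Q_j)=\max_{v\in F_j}a(v),
\]
and let $u_j$ and $w_j$ be the low points of $P_j$ and $Q_j$, respectively.
Each of $u_j$ and $w_j$ is comparable with only one candidate. We may
therefore take $x_j$ to be a candidate incomparable with both (see
Figure~\ref{fig:step}). Since $x_j$, $u_j$ and $w_j$ are all above
$x_{j-1}0$, both $Y(x_i;x_j,u_j)$ and $Y(x_i;x_j,w_j)$ are vertices of
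$H_n$ for every $i<j$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[line width=.8pt,
  nd/.style={draw,circle,fill=white,inner sep=0pt,minimum size=2mm}]
\node[nd,label=right:{$x_i$}]      (i)  at (1.2,-1.3) {};
\node[nd,label=right:{$x_{j-1}$}]  (p)  at (1.2,-0.4) {};
\node[nd]                          (o)  at (0.4,0.3)  {};
\node[nd]                          (l)  at (-0.8,1)   {};
\node[nd]                          (r)  at (2,1)      {};
\node[nd,fill=black]               (c1) at (-1.6,1.7) {};
\node[nd,fill=black,label=above:{$x_j$}] (c2) at (0,1.7) {};
\node[nd,fill=black]               (c3) at (1.5,1.7)  {};
\node[nd,label=left:{$u_j$}]       (u)  at (-1.6,2.7) {};
\node[nd,label=right:{$w_j$}]      (w)  at (1.5,2.7)  {};
\draw (p)--(o) (o)--(l) (o)--(r) (l)--(c1) (l)--(c2) (r)--(c3);
\draw[dashed] (i)--(p) (c1)--(u) (c3)--(w);
\end{tikzpicture}
\caption{Choosing $x_j$ among the three candidates (black)}
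\label{fig:step}
\end{figure}

The bag we want is $B_t$, where
\[
t=\max_{1\le j\le m}\min(\alpha_j,\beta_j).
\]

\begin{claim}\label{cl:between}
For $1\le j\le m$, we have
$\min(\alpha_j,\beta_j)\le t\le\max(\alpha_j,\beta_j)$.
\end{claim}

The first inequality holds by definition. For the second, note that
$F_1\supseteq\dots\supseteq F_m$, so $\alpha_1\ge\dots\ge\alpha_m$ and
$\beta_1\le\dots\le\beta_m$. Choose $k$ with $t=\min(\alpha_k,\beta_k)$.
Then $t\le\alpha_k\le\alpha_j$ when $j\le k$, and $t\le\beta_k\le\beta_j$
when $j\ge k$. This proves Claim~\ref{cl:between}.

\medskip
Call $j\in\{1,\dots,m\}$ \emph{full} if every $Y$ with low point $x_j$
belongs to $B_t$.

\begin{claim}\label{cl:bag}
Let $1\le i<j\le m$. If $i$ is full or $j$ is not full, then $B_t$ contains
$Y(x_i;x_j,u_j)$ or $Y(x_i;x_j,w_j)$.
\end{claim}

If $i$ is full, then $B_t$ contains both. Suppose that $j$ is not full, and
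let $Z\notin B_t$ be a $Y$ with low point $x_j$. Note that $Z\in F_j$, and
that either $b(Z)<t$ or $a(Z)>t$.

If $b(Z)<t$, then $\beta_j<t$, so $\alpha_j\ge t$ by
Claim~\ref{cl:between}. The vertex $v=Y(x_i;x_j,w_j)$ is adjacent to $Z$
and to $Q_j$, and hence
\[
a(v)\le b(Z)<t\le a(Q_j)\le b(v).
\]
If $a(Z)>t$, then $\alpha_j>t$, so $\beta_j\le t$ by
Claim~\ref{cl:between}. The vertex $v=Y(x_i;x_j,u_j)$ is adjacent to $P_j$
and to $Z$, and hence
\[
a(v)\le b(P_j)\le t<a(Z)\le b(v).
\]
In both cases $v\in B_t$, which proves Claim~\ref{cl:bag}.

\medskip
Since $m=2q-1$, there is a set $J$ of $q$ indices which are either all full
or all not full. For each pair $i<j$ in $J$, Claim~\ref{cl:bag} provides a
vertex $Y[i,j]\in B_t$ with low point $x_i$ and with $x_j$ as an upper
leaf. These vertices are distinct, because only one upper leaf of a $Y$
can lie on the chain. Moreover, $Y[i,j]$ is adjacent to $Y[j,k]$ for all
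$i<j<k$ in $J$. So $B_t$ contains a copy of $S_q$. The last assertion of
the theorem follows from Lemma~\ref{lem:shift} with $q=2^r+1$.
\end{proof}

The separation is now established, and we turn to the upper bounds.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
List the strings $\ell$ of length $n$ in lexicographic order, and let
$B_\ell$ consist of the vertices of $H_n$ whose low point is a prefix of
$\ell$. Strings with a given prefix are consecutive, and adjacent vertices
have comparable low points, so this is a path-decomposition.

Let $v\in B_\ell$ have low point $x$. At most one upper leaf of $v$ is a
prefix of $\ell$. Let $h$ be its length, or put $h=n$ if there is no such
leaf, and map $v$ to the vertex $[\,|x|+1,h+1]$ of $S_{n+1}$. If an upper
leaf of $v$ is the low point $x'$ of some $v'\in B_\ell$, then $h=|x'|$,
so $v$ and $v'$ have adjacent images. By Lemma~\ref{lem:shift}, $B_\ell$
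can be properly colored with $\lceil\lg(n+1)\rceil$ colors.

For $G_n$ we use the decomposition from~\cite{BFMMSTT}, described without
coordinates. Order the nodes of $T_n$ linearly by $\prec$ so that each node
follows its left tree and precedes its right tree. Write each $V$ as
$(x,y,z)$, where $x$ is the low point and $y\prec x\prec z$. For each gap
$g$ between consecutive nodes, let $B_g$ consist of the $V$'s with
$y\prec g\prec z$, and color such a $V$ according to the side of $g$ on
which $x$ lies. Each $V$ belongs to a non-empty run of consecutive bags.

Let $(x,y,z)$ and $(x',y',z')$ be adjacent. By symmetry, assume $x'=z$.
Both vertices lie in the bag of the gap just before $z$, so we have a
path-decomposition. If both lie in $B_g$, then
$x\prec y'\prec g\prec z=x'$, because $y'$ is in the right tree of $x$.
They therefore have different colors in $B_g$, and $\pchr(G_n)\le2$.
\end{proof}

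\section{Acknowledgements}

The graphs $H_n$ are due to Barrera-Cruz et al.~\cite{BFMMSTT}, building on
Seymour~\cite{Seym}. The plan of trapping a shift graph in one bag, using
$Y$'s that have two leaves on a chain and the third in a side branch, also
comes from~\cite{BFMMSTT}. Passing to the middle one of three branches is
the classical idea behind lower bounds for the search number and path-width
of trees; see Parsons~\cite{Pars} and Ellis, Sudborough and
Turner~\cite{EST}. What is new here is the direct choice of the chain and
of the bag $B_t$, together with the resulting estimate of $\pchr(H_n)$.

\end{document}
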